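\documentclass[aps,pre,reprint,longbibliography]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue,breaklinks}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Wirr}{W_{\mathrm{irr}}}
\newcommand{\Wlin}{W_{\mathrm{lin}}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Optimal protocols and the cost of finite driving speed in weakly driven processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The irreversible work of a weakly driven system is minimized for an arbitrary budget $C$ on the integrated squared driving speed. The linear protocol, recently proposed as the solution, is optimal only if the budget admits no other protocol or if the duration is a period of the relaxation function. The main result is the sharp law by which the minimal work approaches its unconstrained value as $C$ grows. It holds at any fixed duration, for every relaxation spectrum with a square-integrable logarithmic derivative and for every mixture of decaying exponentials. The optimal speed develops two boundary layers of explicit shape, and a penalty on the speed costs as much as shortening the process by a time given by one integral of the spectrum. A spectral tail $\omega^{-1-\alpha}$ yields an excess work proportional to $C^{-1/\alpha}$, with an exact prefactor. For band-limited spectra the minimal work instead vanishes as $\ln\ln C/\ln C$, again with an exact prefactor.
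\end{abstract}

\maketitle

\section{Introduction}

Changing a control parameter in finite time dissipates energy, and the amount depends on how the change is scheduled. When the change is small, the dissipated work is a quadratic functional of the driving speed, whose kernel is the equilibrium relaxation function~\cite{NazeBonanca,BonancaDeffner}. Its unconstrained minimizers are typically singular. They jump at the ends of the process for overdamped dynamics~\cite{Schmiedl} and contain delta peaks when inertia is present~\cite{GomezMarin,Naze2024}. No actuator can follow such protocols. One therefore needs to know the best protocol of limited speed, and how much extra work the limitation costs.

Naz\'e~\cite{Naze2026} posed this problem by fixing the integral $C$ of the squared speed. He concluded that the global optimum is the linear protocol for every relaxation function. That is true at the smallest possible $C$, the value used in his numerical tests. We show that for any larger $C$ it fails, except for one degenerate family of kernels.

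Other work treats particular kernels or qualitative features. In overdamped thermodynamics, boundary layers produced by regularization were found in Ref.~\cite{Aurell}, and the moving harmonic trap with speed limits was solved in Ref.~\cite{MGS}. The same functional governs optimal trading with transient price impact~\cite{GSS}. There, Schied and Strehle~\cite{SchiedStrehle} proved positivity and convexity of the optimal speed for completely monotone kernels, and solved finite sums of exponentials. Nutz and Voss~\cite{NutzVoss} recently showed that a speed penalty of strength $\gamma$ costs an amount of order $\sqrt\gamma$, in a stochastic model with exponential relaxation. The underlying integral equation has also been studied as a singular perturbation problem, for kernels with jump singularities or rational spectra~\cite{LangeSmith,RammShifrin} and for fractional Brownian kernels~\cite{ChiganskyKleptsyna}. We know of no earlier result giving the sharp cost of the constraint for a general relaxation function.

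Here we obtain that cost. Let $W^*(C)$ be the minimal work, $W_\infty$ its value without a budget, and $P=-\partial W_\infty/\partial\tau$ the work saved per unit of additional duration. If the spectrum of the relaxation function is regular and decays as $c\,|\omega|^{-1-\alpha}$, we prove that
\be
W^*(C)-W_\infty\sim
\frac{2\alpha P}{\left[(1+\alpha)\sin\frac{\pi}{1+\alpha}\right]^{1+1/\alpha}}
\left(\frac{4P}{cC}\right)^{1/\alpha}
\label{eq:main}
\ee
as $C\to\infty$. The duration is arbitrary, and all the remaining structure of the kernel enters through the single number $P$. The exponential kernel belongs to the case $\alpha=1$.

Equation~\eqref{eq:main} follows from a more general law that requires no power-law tail and also gives the shape of the protocol. A separate argument covers band-limited spectra. As a by-product, we show that for a mixture of exponentials the unconstrained optimum jumps exactly when the relaxation function has a finite initial slope. The case of infinite slope was left open in Ref.~\cite{SchiedStrehle}.

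The tools are classical: Krein's treatment of convolution equations on an interval~\cite{Krein,Denisov}, and the Hankel operator of the spectral phase used in prediction theory~\cite{LevinsonMcKean,DymMcKean}. The new step is an estimate that stays uniform as the speed constraint is removed, although the optimal speed diverges in that limit.

We begin with the assumptions and the Euler-Lagrange equation. We then represent its solution, impose the budget, and derive the optimal work. After a comment on the periodic representation of Ref.~\cite{Naze2026}, we apply the results to the four kernels considered there and to two further models. The longer proofs are in the appendices.

\section{Preliminaries}

The control parameter changes by $\delta\lambda>0$ during the interval $[0,\tau]$, at speed $v=\dot\lambda$. In linear response,
\be
\Wirr[v]=\tfrac12\langle v,\K v\rangle,\quad
(\K v)(t)=\int_0^\tau\!\Psi_0(t-s)v(s)\,ds,
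\ee
where $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the $L^2$ product and norm. Throughout, $\Psi_0$ is continuous, even and positive definite, so that $\Wirr\ge0$. The admissible speeds satisfy
\be
\int_0^\tau v\,dt=\delta\lambda,\qquad \int_0^\tau v^2\,dt\le C .
\label{eq:constraints}
\ee
We will see that imposing equality in the second condition, as in Ref.~\cite{Naze2026}, gives the same infimum $W^*(C)$. By the Cauchy-Schwarz inequality, $C\ge C_0\equiv\delta\lambda^2/\tau$, and at $C=C_0$ the constant speed is the only admissible one. Its work is denoted by $\Wlin$. The infimum under the first condition alone is $W_\infty$.

Time is measured in an arbitrary fixed unit. We extend $v$ by zero outside $[0,\tau]$ and write $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. A bar denotes complex conjugation, and $\sim$ means that a ratio tends to one.

We call the relaxation function \emph{regular} if its spectrum $S=\hat\Psi_0$ is positive, integrable and locally absolutely continuous, with
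\be
\int_{-\infty}^{\infty}\left(\frac{S'(\omega)}{S(\omega)}\right)^2d\omega<\infty .
\label{eq:regular}
\ee
Then $|\ln S(\omega)-\ln S(\omega')|\le\|S'/S\|\,|\omega-\omega'|^{1/2}$. Hence $|\ln S|=O(|\omega|^{1/2})$ and, being integrable, $S$ is bounded. Every integrable rational spectrum without real zeros is regular.

Since the work does not involve long time lags, it suffices that $\Psi_0$ agree with a regular function on $[-2\tau,2\tau]$. In that case $S$ denotes the spectrum of the latter. Appendix~\ref{app:B} shows that this covers every nonconstant mixture
\be
\Psi_0(t)=\int_{[0,\infty)}e^{-s|t|}\,\nu(ds),
\label{eq:mixture}
\ee
with $\nu$ a finite positive measure. By the spectral theorem, this is the form of the relaxation function for any Markov dynamics with a self-adjoint generator, such as overdamped diffusions and jump processes with detailed balance.

We call $\Psi_0$ \emph{band limited} if $S$ is integrable, vanishes for $|\omega|>\Omega$, and is continuous and positive for $|\omega|<\Omega$.

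\section{Euler-Lagrange equation}
\label{sec:EL}

Let $\gamma/2>0$ be the multiplier of the quadratic constraint. Stationarity leads to the shifted equation
\be
(\K+\gamma)u_\gamma=1\quad\text{on }[0,\tau].
\label{eq:EL}
\ee
Its solution is unique, continuous and symmetric about $\tau/2$. We define
\be
M_\gamma=\int_0^\tau u_\gamma\,dt,\quad
v_\gamma=\frac{\delta\lambda}{M_\gamma}u_\gamma,\quad
F(\gamma)=\frac{\delta\lambda^2}{2M_\gamma},
\ee
and $C(\gamma)=\|v_\gamma\|^2$. The next step is standard; see Ref.~\cite{SchiedStrehle} for the penalized problem. If $\int v\,dt=\delta\lambda$ and $\eta=v-v_\gamma$, then $\eta$ is orthogonal to the constant $(\K+\gamma)v_\gamma$, and so
\be
\Wirr[v]+\frac\gamma2\|v\|^2=F(\gamma)+\Wirr[\eta]+\frac\gamma2\|\eta\|^2 .
\label{eq:square}
\ee
Thus $v_\gamma$ is the unique global minimizer for the budget $C(\gamma)$, with either form of the constraint.

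By Eq.~\eqref{eq:square}, $F$ is a minimum of affine functions of $\gamma$. It is therefore concave, with $F(0^+)=W_\infty$. From $\partial_\gamma M_\gamma=-\|u_\gamma\|^2$ we get
\be
F'(\gamma)=\tfrac12C(\gamma).
\label{eq:Fprime}
\ee
The function $C(\gamma)$ is continuous and nonincreasing. It tends to $C_0$ as $\gamma\to\infty$, because $\gamma u_\gamma\to1$. Every budget between $C_0$ and $C(0^+)$ is thus reached.

If $C(0^+)$ is finite and $C\ge C(0^+)$, all $v_\gamma$ are admissible and $W^*(C)=W_\infty$. Under an equality constraint, the unused budget can be spent on a fast oscillation of zero mean, whose work is arbitrarily small because $\K$ is compact. In all cases, for $C>C_0$,
\be
W^*(C)=\sup_{\gamma>0}\left[F(\gamma)-\tfrac12\gamma C\right].
\label{eq:Legendre}
\ee

\section{Shifted eigenvalue problem}
\label{sec:shifted}

Large budgets correspond to $\gamma\to0$, where Eq.~\eqref{eq:EL} becomes singular. In this section $\Psi_0$ is regular and $\tau$ is fixed.

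\subsection{General solution}

Let $G_\gamma$ be the causal Wiener-Hopf factor of the shifted spectrum, $|G_\gamma|^2=S+\gamma$, given explicitly in Eq.~\eqref{eq:G}. Set $U_\gamma=e^{-i\omega\tau}G_\gamma/\bar G_\gamma$, which has modulus one. Appendix~\ref{app:A} proves that the optimal speed has the exact form
\be
\hat v_\gamma(\omega)=A_\gamma\,
\frac{a_\gamma(\omega)-U_\gamma(\omega)\,\bar a_\gamma(\omega)}{i\omega\,G_\gamma(\omega)},
\label{eq:rep}
\ee
with the following properties.

(i) The work $W_\infty$ is positive and continuously differentiable in $\tau$, and $P=-\partial_\tau W_\infty$ is strictly positive. The constant $A_\gamma$ tends to $\sqrt{2P}$ as $\gamma\to0$.

(ii) The functions $a_\gamma-1$, $(a_\gamma-U_\gamma\bar a_\gamma)/\omega$ and $G_\gamma'/G_\gamma$ are bounded in $L^2(\mathbb R)$, uniformly for $0<\gamma\le1$.

\subsection{Constraints}

To relate $\gamma$ to the budget, we introduce a function $f_\gamma$ supported on $t\ge0$ and a time $\ell(\gamma)$:
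\begin{align}
\hat f_\gamma(\omega)&=\frac{1}{(1+i\omega)G_\gamma(\omega)},
\label{eq:f}\\
\ell(\gamma)&=\frac1{2\pi}\int_{-\infty}^\infty
\ln\!\left[1+\frac{\gamma}{S(\omega)}\right]\frac{d\omega}{1+\omega^2}.
\label{eq:ell}
\end{align}
Both are built from $S$ alone. With $\rho_\gamma=|\hat f_\gamma|^2=1/[(1+\omega^2)(S+\gamma)]$, we have
\be
\|f_\gamma\|^2=\frac1{2\pi}\int\rho_\gamma\,d\omega=\ell'(\gamma).
\ee

\subsubsection{Spreading of the weight}

The Cauchy-Schwarz inequality gives
\be
\left(\int\!\frac{d\omega}{\sqrt{1+\omega^2}}\right)^{2}\le\int\! S\,d\omega\int\!\frac{d\omega}{(1+\omega^2)S}.
\ee
The left side is infinite, so $\ell'(\gamma)\to\infty$ as $\gamma\to0$.

Next, $|(\ln\rho_\gamma)'|\le D\equiv2|\omega|/(1+\omega^2)+|S'/S|$, and $D$ is square integrable. Given $L>0$, choose $\omega_L>0$ with $L\int_{\omega_L}^\infty D^2d\omega\le1$. For $\omega\ge\omega_L$, the function $\rho_\gamma$ is at least $\rho_\gamma(\omega)/e$ on all of $[\omega,\omega+L]$. Hence $\rho_\gamma(\omega)\le2\pi e\,\ell'(\gamma)/L$. On $[0,\omega_L]$ it is bounded independently of $\gamma$. Since $\rho_\gamma$ is even and $L$ is arbitrary,
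\be
\sup_\omega\rho_\gamma(\omega)=o\big(\ell'(\gamma)\big).
\label{eq:spread}
\ee

\subsubsection{Separation of the boundary layers}

Dropping the index $\gamma$, we can rearrange Eq.~\eqref{eq:rep} as
\begin{align}
\hat v/A&=\hat f+e^{-i\omega\tau}\bar{\hat f}+\hat fR,
\label{eq:split}\\
R&=\frac{a-U\bar a}{i\omega}+(a-1)-U(\bar a-1)-\frac{2U}{1-i\omega}.
\end{align}
The first two terms of Eq.~\eqref{eq:split} are the transforms of $f(t)$ and $f(\tau-t)$. By property (ii), $R$ is bounded in $L^2$. Equation~\eqref{eq:spread} then gives $\|\hat fR\|^2=o(\ell')$.

The overlap of the two layers is also negligible. Integrating by parts,
\begin{align}
\left|\int f(t)f(\tau-t)\,dt\right|
&=\frac1{2\pi}\left|\int e^{i\omega\tau}\hat f^2\,d\omega\right|\nonumber\\
&\le\frac{\|\rho\|\,\|\hat f'/\hat f\|}{\pi\tau}=o(\ell').
\end{align}
Here $\|\hat f'/\hat f\|$ is bounded by property (ii), and $\|\rho\|^2\le2\pi\ell'\sup\rho$. Each layer therefore contributes $A^2\ell'$ to $\|v\|^2$ at leading order, and property (i) yields
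\be
C(\gamma)\sim4P\,\ell'(\gamma),\qquad\gamma\to0 .
\label{eq:Cgamma}
\ee
In particular $C(0^+)=\infty$, so the constraint is active for every budget.

\section{Optimal work and protocol}
\label{sec:work}

\subsection{Small budgets}

This subsection applies to any continuous positive-definite $\Psi_0$. Write $C=(1+r^2)C_0$ with $r>0$. The admissible speeds are $v=(\delta\lambda/\tau)(1+r\xi)$, where $\int\xi\,dt=0$ and $\|\xi\|^2\le\tau$. Let $\psi=\K1/\tau$, and let $\sigma$ be the standard deviation of $\psi$ over $[0,\tau]$. Then
\be
\Wirr=\Wlin+\frac{\delta\lambda^2r}{\tau}\langle\psi,\xi\rangle
+\frac{\delta\lambda^2r^2}{2\tau^2}\langle\xi,\K\xi\rangle .
\ee
The minimum of $\langle\psi,\xi\rangle$ is $-\tau\sigma$, and $0\le\langle\xi,\K\xi\rangle\le\Psi_0(0)\tau^2$. It follows that
\be
0\le W^*(C)-\Wlin+\delta\lambda^2\sigma r\le\tfrac12\delta\lambda^2\Psi_0(0)\,r^2 .
\label{eq:small}
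\ee
If $\sigma>0$, the linear protocol is beaten for small $r$, and hence for all $r>0$, since $W^*$ cannot increase with $C$. If $\sigma=0$, it is optimal for all $r$.

Now $\tau\psi'(t)=\Psi_0(t)-\Psi_0(\tau-t)$, so $\sigma=0$ implies $\Psi_0(\tau)=\Psi_0(0)$. Conversely, positive definiteness gives
\be
|\Psi_0(t+\tau)-\Psi_0(t)|^2\le2\Psi_0(0)[\Psi_0(0)-\Psi_0(\tau)].
\ee
Thus $\Psi_0(\tau)=\Psi_0(0)$ makes $\Psi_0$ periodic with period $\tau$, and then $\sigma=0$. We conclude that \emph{for any $C>C_0$, the linear protocol is optimal if and only if $\Psi_0(\tau)=\Psi_0(0)$}. This never happens for a nonzero relaxation function that decays.

\subsection{Large budgets}

Let $\Psi_0$ be regular. Equations~\eqref{eq:split} and~\eqref{eq:Cgamma} give the shape of the optimal speed:
\be
\left\|v_\gamma-\sqrt{2P}\,\big[f_\gamma(t)+f_\gamma(\tau-t)\big]\right\|=o\big(\|v_\gamma\|\big).
\label{eq:profile}
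\ee
Asymptotically, the whole budget goes into two mirror-image layers. They carry the singular part of the protocol, while the bounded interior speed is part of the remainder.

Integrating Eq.~\eqref{eq:Fprime} with Eq.~\eqref{eq:Cgamma} and $\ell(0^+)=0$, we find $F(\gamma)-W_\infty\sim2P\ell(\gamma)$. Equivalently,
\be
F(\gamma)=W_\infty\big(\tau-2\ell(\gamma)\big)+o\big(\ell(\gamma)\big),
\label{eq:lost}
\ee
where the argument of $W_\infty$ is the duration. \emph{A weak speed penalty costs as much as losing the time $\ell(\gamma)$ at each end of the process.}

To return to a fixed budget, define
\be
E(P,C)=\sup_{\gamma>0}\left[2P\ell(\gamma)-\tfrac12\gamma C\right].
\ee
Fix $0<\epsilon<1$. On some interval $(0,\gamma_\epsilon]$, the function $F-W_\infty$ lies between $2(1-\epsilon)P\ell$ and $2(1+\epsilon)P\ell$. All three functions are concave and have finite slope at $\gamma_\epsilon$. For large $C$, the corresponding suprema can therefore be restricted to that interval. By Eq.~\eqref{eq:Legendre},
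\be
E\big((1-\epsilon)P,C\big)\le W^*(C)-W_\infty\le E\big((1+\epsilon)P,C\big)
\label{eq:general}
\ee
for all sufficiently large $C$. Equations~\eqref{eq:profile}, \eqref{eq:lost} and~\eqref{eq:general} are our main result. They hold for every regular relaxation function and every $\tau>0$.

Suppose in addition that $S\sim c|\omega|^{-q}$, with $q=1+\alpha>1$. A bounded range of frequencies contributes only $O(\gamma)$ to Eq.~\eqref{eq:ell}. In the remaining range we substitute $\omega=(c/\gamma)^{1/q}x$ and use dominated convergence:
\be
\ell(\gamma)\sim\frac{(\gamma/c)^{1/q}}{\pi}\int_0^\infty\frac{\ln(1+x^q)}{x^2}\,dx
=\frac{(\gamma/c)^{1/q}}{\sin(\pi/q)} .
\label{eq:ellpower}
\ee
For $B>0$, the maximum of $2PB\gamma^{1/q}-\gamma C/2$ equals $2\alpha P(B/q)^{q/\alpha}(4P/C)^{1/\alpha}$. We take $B=c^{-1/q}/\sin(\pi/q)$, repeat the bracketing above, and let $\epsilon\to0$. This proves Eq.~\eqref{eq:main}.

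For the mixtures~\eqref{eq:mixture}, the number $P$ has a direct meaning. Let $J$ be the size of each of the two end jumps of the unconstrained optimum. Appendix~\ref{app:B} shows that
\be
J^2=\frac{P}{|\Psi_0'(0^+)|},
\label{eq:jump}
\ee
with $J=0$ when the slope is infinite. When the slope is finite, $\alpha=1$ and $c=2|\Psi_0'(0^+)|$. Equation~\eqref{eq:main} then becomes
\be
W^*(C)-W_\infty\sim\frac{|\Psi_0'(0^+)|\,J^4}{C},
\label{eq:J4}
\ee
whatever the number and distribution of the relaxation times.

\subsection{Band-limited relaxation}

Band-limited spectra are not regular, and they behave differently. Appendix~\ref{app:C} proves that $W_\infty=0$ for every $\tau>0$, and that
\be
W^*(C)\sim\frac{\delta\lambda^2\,\Omega\,S(0)}{2}\,\frac{\ln\ln C}{\ln C}.
\label{eq:band}
\ee
The leading term does not depend on the duration. Dissipation can be made arbitrarily small, but reaching a work $W$ takes a budget that grows faster than exponentially in $1/W$.

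\section{Remarks on the periodic representation}

Reference~\cite{Naze2026} continues $\Psi_0$ from $[-\tau,\tau]$ to a function $\Psi_{\rm per}$ of period $2\tau$, and extends $v$ evenly. The first operation leaves $\Wirr$ unchanged. The operator that the cosine basis diagonalizes, however, is
\begin{multline}
\int_{-\tau}^{\tau}\Psi_{\rm per}(t-s)\,v(|s|)\,ds\\
=(\K v)(t)+\int_0^\tau\Psi_{\rm per}(t+s)\,v(s)\,ds ,
\end{multline}
for $0\le t\le\tau$. The last term couples the protocol to its mirror image and is absent from the work. Contrary to Appendix~A of that reference, the two operators differ.

For example, take $\Psi_0=e^{-|t|}$. The extended operator maps a constant to a constant, whereas $\K1=2-e^{-t}-e^{-(\tau-t)}$. The numerical tests of Ref.~\cite{Naze2026} could not reveal this. They were run at $C=C_0$, where the admissible set contains a single protocol.

\section{Examples}

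We set $\delta\lambda=1$ and take the relaxation time as the unit, except in the inertial example. Table~\ref{table:1} collects the results for the four kernels of Ref.~\cite{Naze2026}.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\Psi_0(t)$ & $W_\infty$ & $W^*(C)-W_\infty$ at large $C$\\
\hline
$e^{-|t|}$ & $1/(\tau+2)$ & $1/[(\tau+2)^4C]$\\
\hline
$J_0(t)$ & $0$ & $\ln\ln C/\ln C$\\
\hline
$\sinc t$ & $0$ & $(\pi/2)\ln\ln C/\ln C$\\
\hline
$\cos t$ & $0$ & exactly $0$ beyond a finite $C$\\
\hline
\end{tabular}
\caption{Leading behavior of the minimal work at fixed duration $\tau$. Here $\sinc t=\sin t/t$.}
\label{table:1}
\end{table}

\paragraph{Exponential kernel.}
The known solution of Eq.~\eqref{eq:EL} is~\cite{SchiedStrehle}
\be
u_\gamma=\frac1{\gamma+2}\left[1+\frac{(z^2-1)\cosh z(t-\tau/2)}{\cosh(z\tau/2)+z\sinh(z\tau/2)}\right],
\ee
with $z^2=1+2/\gamma$. It provides an independent check. As $\gamma\to0$, the speed near $t=0$ behaves as $Jze^{-zt}$ with $J=1/(\tau+2)$. On the other hand, $P=1/(\tau+2)^2$, and Eq.~\eqref{eq:f} gives $f_\gamma=e^{-zt}/\sqrt\gamma$. These expressions agree with Eqs.~\eqref{eq:profile} and~\eqref{eq:jump}. At $\tau=1$, the minimal work falls from $\Wlin=1/e$ toward $1/3$.

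\paragraph{Bessel and sinc kernels.}
Both are band limited with $\Omega=1$. Their spectra inside the band are $2/\sqrt{1-\omega^2}$ and $\pi$, respectively, so Eq.~\eqref{eq:band} applies.

\paragraph{Cosine kernel.}
Here $2\Wirr=|\int v(t)e^{i(t-\tau/2)}dt|^2$. The function $\cos(t-\tau/2)$ has mean $b=\sinc(\tau/2)$ and variance $d^2=(1+\sinc\tau)/2-b^2$ on $[0,\tau]$. The modulus of the real part of the integral is therefore at least $|b|-rd$. Choosing $\xi$ proportional to $\cos(t-\tau/2)-b$ gives the smallest possible modulus and cancels the imaginary part. Thus
\be
W^*(C)=\tfrac12\big[\max(|b|-rd,\,0)\big]^2 .
\ee

\paragraph{Stretched exponential.}
For $0<\alpha<1$, the function $e^{-|t|^\alpha}$ has the form~\eqref{eq:mixture}. Its spectrum is proportional to a stable density, with tail constant $c=2\Gamma(1+\alpha)\sin(\pi\alpha/2)$. The unconstrained optimum has no jumps, and the excess work decays as $C^{-1/\alpha}$.

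\paragraph{Inertial particle in a moving trap.}
For mass $m$, friction $\zeta$ and stiffness $\kappa$, linear response is exact and
\be
S(\omega)=\frac{2\kappa^2\zeta}{(\kappa-m\omega^2)^2+\zeta^2\omega^2}.
\ee
The unconstrained work is $W_\infty=\zeta\delta\lambda^2/(\tau+2\zeta/\kappa)$~\cite{GomezMarin}, so $P=\zeta\delta\lambda^2/(\tau+2\zeta/\kappa)^2$. Equation~\eqref{eq:main} with $\alpha=3$ gives
\be
W^*(C)-W_\infty\sim\frac{3P}{2}\left(\frac{2m^2P}{\kappa^2\zeta\,C}\right)^{1/3}.
\ee
The mass does not affect $W_\infty$, but it changes the approach to it. Halving the excess work requires eight times the budget, against twice the budget in the overdamped case.

\section{Final remarks}

We have determined how the minimal irreversible work of a weak process depends on the speed available to the controller. The linear protocol is the end point $C=C_0$ of a family of optima. Unless $\Psi_0(\tau)=\Psi_0(0)$, the work drops below its linear value in proportion to $\sqrt{C-C_0}$.

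At large budgets, and for regular relaxation functions, the cost of finite speed is fixed by two quantities. One is the value $P$ of additional time. The other is the lost time $\ell(\gamma)$, which is governed by the high-frequency part of the spectrum. This separation yields the exponent, the prefactor and the shape of the boundary layers without solving the constrained problem kernel by kernel.

The large-budget laws are leading-order statements at fixed $\tau$. We have not estimated their corrections, and the convergence in Eq.~\eqref{eq:band} can be expected to be slow. Spectra that are neither regular nor band limited, such as the Gaussian, are covered only by Sec.~\ref{sec:EL} and the small-budget analysis. Pointwise speed limits and driving beyond linear response remain to be treated.

\section*{Data availability}

All results are analytical. No data or code were produced.

\onecolumngrid

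\appendix

\section{Uniform representation of the optimal speed}
\label{app:A}

We prove Eq.~\eqref{eq:rep} and properties (i) and (ii). All functions of time are real. A function or measure is called causal if it is supported on $t\ge0$, and anticausal if it is supported on $t\le0$. The same words are used for its transform. Since $S$ is bounded and integrable, $\Psi_0\in L^2(\mathbb R)$.

\subsection{Factorization}

For $\gamma>0$, the function $L_\gamma=\ln(1+S/\gamma)$ and its derivative $S'/(S+\gamma)$ are square integrable. The inverse transform $l_\gamma$ of $L_\gamma$ is even and satisfies $(1+|t|)l_\gamma\in L^2$, so $l_\gamma\in L^1\cap L^2$. Define
\be
G_\gamma(\omega)=\sqrt\gamma\,\exp\int_0^\infty l_\gamma(t)e^{-i\omega t}dt=\sqrt{S+\gamma}\;e^{-i\varphi_\gamma},
\qquad
\varphi_\gamma(\omega)=\int_0^\infty l_\gamma(t)\sin\omega t\,dt .
\label{eq:G}
\ee
Expanding the exponential shows that $G_\gamma/\sqrt\gamma-1$ and $\sqrt\gamma/G_\gamma-1$ are transforms of causal functions in $L^1\cap L^2$.

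The functions $2\varphi_\gamma'$ and $-L_\gamma'$ are twice the cosine and sine transforms of $tl_\gamma(t)$ on the half-line. By Plancherel's theorem, the linear map $L_\gamma'\mapsto2\varphi_\gamma'$ is an isometry. By Eq.~\eqref{eq:regular} and dominated convergence, $L'_\gamma=S'/(S+\gamma)$ is continuous in $L^2$ for $\gamma\in[0,\infty)$. The same is then true of $\varphi_\gamma'$, and $G_\gamma'/G_\gamma=L_\gamma'/2-i\varphi_\gamma'$ is bounded in $L^2$.

Since $\varphi_\gamma(0)=0$, the phases converge locally uniformly to a limit $\varphi_0$. We set $G_0=\sqrt S\,e^{-i\varphi_0}$ and $U_0=e^{-i\omega\tau}G_0/\bar G_0$. Multiplication by $G_\gamma$ preserves causal $L^2$ functions for $\gamma>0$. By dominated convergence it also does so for $\gamma=0$.

\subsection{Hankel operator}

Let $k_\gamma$ be the distribution whose transform is $e^{2i\varphi_\gamma}$. Then $-itk_\gamma$ has transform $2i\varphi_\gamma'e^{2i\varphi_\gamma}$, so $tk_\gamma$ is continuous in $L^2$ for $\gamma\in[0,\infty)$. The inverse transform of $\bar U_\gamma$ is $k_\gamma(t+\tau)$. Denote its restriction to $t>0$ by $h$.

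Let $Y$ be the space of functions on $(0,\infty)$ with finite norm $\|x\|_Y=\|(1+t)x\|$, and note that $\|x\|_{L^1}\le\|x\|_Y$. Because $\tau>0$ and translations are continuous in $L^2$, the function $h$ belongs to $Y$ and depends continuously on $(\gamma,\tau)\in[0,\infty)\times(0,\infty)$. Define
\be
(\Hk x)(t)=\int_0^\infty h(t+s)x(s)\,ds,\qquad t>0 .
\ee
Equivalently, $\Hk x$ is the restriction to $t>0$ of the function with transform $\bar U\bar{\hat x}$. We have
\be
\|\Hk\|_{\rm HS}\le\|h\|_Y,\qquad
\|\Hk x\|_{L^1}\le2\|h\|_Y\|x\|,\qquad
\|\Hk x\|_Y\le\|h\|_Y\|x\|_{L^1}.
\label{eq:bounds}
\ee
The first bound holds because the squared Hilbert-Schmidt norm is $\int th^2dt$. The second follows from Hardy's inequality $\|\int_s^\infty|h|\,dt\|\le2\|th\|$, and the third from Minkowski's inequality.

We claim that $\|\Hk\|<1$ on $L^2(0,\infty)$, including at $\gamma=0$. The operator is compact and symmetric, and its norm is at most one because $|U|=1$. If the norm were one, some $x\ne0$ would satisfy $\Hk x=\pm x$. The restriction to $t>0$ would then lose no norm, so $\bar U\bar{\hat x}=\pm\hat x$. This reads
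\be
e^{i\omega\tau}\,\overline{G\hat x}=\pm G\hat x .
\ee
The right side is causal, while the left side is the transform of a function supported on $t\le-\tau$. Both must vanish. Since $G$ has no real zeros, $x=0$, a contradiction.

For all $\gamma\ge0$ we may therefore define
\be
x_2=-(1-\Hk^2)^{-1}h,\qquad x_1=-\Hk x_2,\qquad
a=1+\bar{\hat x}_1+U\hat x_2 .
\label{eq:a}
\ee
The function $x_2$ is continuous in $L^2$ with respect to $(\gamma,\tau)$. By $x_2=-h+\Hk^2x_2$ and Eq.~\eqref{eq:bounds}, it is also continuous in $Y$, and so is $x_1$. Consequently, at fixed $\tau$ and for $0\le\gamma\le1$, the transforms $\hat x_j$ are bounded in $L^2$ and $L^\infty$, and their derivatives are bounded in $L^2$. Thus $a-1$ is bounded in $L^2\cap L^\infty$.

The function $a-U\bar a$ is uniformly bounded and vanishes at $\omega=0$. Its derivative is bounded in $L^2(-1,1)$, because $U'=-i(\tau+2\varphi')U$. Hardy's inequality then bounds $(a-U\bar a)/\omega$ in $L^2(\mathbb R)$. This proves property (ii).

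\subsection{Solution of the integral equation}

Let $\gamma>0$. Following Krein~\cite{Krein,Denisov}, let $g$ solve $(\K+\gamma)g=\Psi_0$ on $[0,\tau]$. Extend it by zero and put $p=1-\hat g$. Consider
\be
w(t)=1-\int_0^tg\,ds+\int_{\tau-t}^\tau g\,ds,\qquad0\le t\le\tau .
\ee
Extended by zero, $w$ has the distributional derivative $\delta(t)-g(t)-\delta(t-\tau)+g(\tau-t)$. On $(0,\tau)$, the derivative of $(\K+\gamma)w$ is thus $y(t)-y(\tau-t)$, where
\be
y=\Psi_0-\gamma g-\Psi_0*g .
\ee
By the definition of $g$, the function $y$ vanishes on $(0,\tau)$. Hence $(\K+\gamma)w$ is constant, and $w$ is a multiple of $u_\gamma$. Since $w(0)=1$, we have $u_\gamma(0)\ne0$ and $u_\gamma=u_\gamma(0)w$. Moreover, $\gamma u_\gamma(0)=1-\langle\Psi_0,u_\gamma\rangle=1-\langle g,1\rangle=p(0)$. Therefore
\be
i\omega\,\hat u_\gamma=\frac{p(0)}{\gamma}\left(p-e^{-i\omega\tau}\bar p\right).
\label{eq:CD}
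\ee

We now show that $\tilde a\equiv Gp/\sqrt\gamma$ equals the function $a$ of Eq.~\eqref{eq:a}. Since $y\in L^2(\mathbb R)$ vanishes on $(0,\tau)$,
\be
|G|^2p=\gamma+\hat y=\gamma+\hat y_-+e^{-i\omega\tau}\hat y_+ ,
\ee
with $y_-$ anticausal and $y_+$ causal. Dividing by $\sqrt\gamma\,\bar G$ and using $e^{-i\omega\tau}/\bar G=U/G$, we obtain $\tilde a=1+\bar{\hat z}_1+U\hat z_2$ for some causal $z_1,z_2\in L^2$. Two support conditions determine these functions.

First, $\tilde a-1$ is causal. Its conjugate $\hat z_1+\bar U\bar{\hat z}_2$ is then anticausal, which gives $z_1+\Hk z_2=0$.

Second, $\bar U\tilde a=e^{i\omega\tau}p\,\bar G/\sqrt\gamma$ is anticausal, because $g$ is supported on $[0,\tau]$. As $\bar U\tilde a=\bar U+\bar U\bar{\hat z}_1+\hat z_2$, this gives $h+\Hk z_1+z_2=0$.

The unique solution is $z_j=x_j$, so $\tilde a=a$. Equation~\eqref{eq:CD} becomes
\be
\hat u_\gamma=\beta_\gamma\,\frac{a-U\bar a}{i\omega G},\qquad
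\beta_\gamma=\sqrt\gamma\,u_\gamma(0)=\frac{a(0)}{\sqrt{S(0)+\gamma}} .
\label{eq:uhat}
\ee
This is Eq.~\eqref{eq:rep}, with $A_\gamma=\delta\lambda\,\beta_\gamma/M_\gamma$.

\subsection{Removal of the constraint}

The last expression in Eq.~\eqref{eq:uhat} is continuous in $(\gamma,\tau)$ up to $\gamma=0$, and it defines $\beta_0$. For $\gamma>0$, the number $\beta_\gamma$ never vanishes, and it is positive for large $\gamma$ because $\gamma u_\gamma\to1$ uniformly. Hence it is always positive. By Plancherel's theorem,
\be
M_\gamma=\langle u_\gamma,(\K+\gamma)u_\gamma\rangle
=\frac{\beta_\gamma^2}{2\pi}\int\frac{|a-U\bar a|^2}{\omega^2}\,d\omega .
\ee
The integral is bounded for $\gamma\le1$, and $M_\gamma$ increases as $\gamma$ decreases. Two conclusions follow. The limit $M_0$ is finite, so $W_\infty=\delta\lambda^2/(2M_0)>0$. Also, $\beta_\gamma$ stays away from zero, so $\beta_0>0$.

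It remains to identify $\beta_0$. Let $u$ and $\tilde u$ solve Eq.~\eqref{eq:EL} for durations $\tau<\tilde\tau$. Pairing the equation for $\tilde u$ with $u$, and using the symmetry of the kernel, gives
\be
M_\gamma(\tilde\tau)-M_\gamma(\tau)=\int_\tau^{\tilde\tau}\tilde u(t)\,[1-(\Psi_0*u)(t)]\,dt .
\ee
The solution is jointly continuous in time and duration, as one sees by rescaling the interval to $[0,1]$. The bracket equals $\gamma u(\tau)=\gamma u(0)$ at $t=\tau$. We obtain Krein's identity $\partial_\tau M_\gamma=\gamma u_\gamma(0)^2=\beta_\gamma^2$.

Since $\beta_\gamma\to\beta_0$ locally uniformly in $\tau$, the limit $M_0$ is continuously differentiable, with $\partial_\tau M_0=\beta_0^2$. Hence
\be
P=\frac{\delta\lambda^2\beta_0^2}{2M_0^2}>0,\qquad A_\gamma\to\sqrt{2P},
\ee
which is property (i).

\section{Mixtures of exponentials}
\label{app:B}

\subsection{Regular continuation}

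Let $\Psi_0$ be nonconstant and of the form~\eqref{eq:mixture}. For $\omega>0$, put
\be
Q(\omega)=2\int_0^\infty(1-\cos\omega t)\Psi_0''(t)\,dt=\int\frac{2s\,\omega^2}{s^2+\omega^2}\,\nu(ds).
\ee
The spectrum away from the origin is $Q/\omega^2$. The function $Q$ is positive, obeys $0\le Q'/Q\le2/\omega$, and increases to $2|\Psi_0'(0^+)|\in(0,\infty]$. Thus Eq.~\eqref{eq:regular} can fail only at low frequencies, and we repair this by changing the tail of $\Psi_0$.

Choose a smooth positive function $\chi$ on $(0,\infty)$ that equals $\Psi_0''$ on $(0,2\tau]$, equals $e^{-t}$ for large $t$, and satisfies
\be
\int_{2\tau}^\infty\chi\,dt=-\Psi_0'(2\tau),\qquad
\int_{2\tau}^\infty(t-2\tau)\chi\,dt=\Psi_0(2\tau).
\ee
This is possible because both right sides are positive: continue $\Psi_0''$ with a very small mass and first moment, and add a bump of suitable mass and position.

The function $\int_{|t|}^\infty(s-|t|)\chi(s)\,ds$ agrees with $\Psi_0$ on $[-2\tau,2\tau]$ and decays exponentially. Its spectrum
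\be
S(\omega)=\frac{2}{\omega^2}\int_0^\infty(1-\cos\omega t)\chi(t)\,dt
\ee
is smooth and strictly positive. It is integrable, being the nonnegative transform of a bounded continuous function.

The difference $\Delta=\chi-\Psi_0''$ vanishes on $(0,2\tau]$ and has zero integral. The functions $\Delta$ and $t\Delta$ are integrable, together with their derivatives. One integration by parts shows that $\omega^2S-Q=-2\int\Delta\cos\omega t\,dt$ and its derivative are both $O(1/\omega)$. Therefore $S'/S=O(1/\omega)$, and $S$ is regular. In addition, $\omega^2S\sim Q\to2|\Psi_0'(0^+)|$.

\subsection{Size of the jumps}

We use three published facts about nonconstant completely monotone kernels. The problem without a budget has a unique minimizer $\mu$ among finite signed measures on $[0,\tau]$ of mass $\delta\lambda$, and $\mu$ is positive~\cite{GSS}. The restriction of $\mu$ to $(0,\tau)$ has a density~\cite{SchiedStrehle}. Every $v_\gamma$ is nonnegative~\cite{SchiedStrehle}.

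By symmetry, the only possible atoms of $\mu$ are two equal masses $J$ at the ends. The work is weakly continuous on positive measures of fixed mass, and these can be approximated by $L^2$ densities. Every weak limit of $v_\gamma\,dt$ is therefore a minimizer, and so equals $\mu$. Taking the limit in Eq.~\eqref{eq:rep},
\be
|\hat\mu(\omega)|^2=2P\,\frac{|a_0-U_0\bar a_0|^2}{\omega^2S(\omega)} .
\ee

As $|\omega|\to\infty$, we have $a_0\to1$ by the Riemann-Lebesgue lemma. An integration by parts, using $\varphi_0'\in L^2$, shows that the mean of $U_0=e^{-i\omega\tau-2i\varphi_0}$ over $[-X,X]$ is $O(X^{-1/2})$. The mean of $|a_0-U_0\bar a_0|^2$ thus tends to $2$, and the mean of $|\hat\mu|^2$ tends to $2P/|\Psi_0'(0^+)|$. By Wiener's theorem~\cite{Katznelson}, this limit is the sum of the squared atoms of $\mu$, which is $2J^2$. This proves Eq.~\eqref{eq:jump}, for finite and infinite slope.

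\section{Band-limited spectra}
\label{app:C}

For an admissible speed, let $V(\omega)=e^{i\omega\tau/2}\hat v(\omega)/\delta\lambda$. Then $V(0)=1$ and $\Wirr=\frac12\delta\lambda^2\|V\|_S^2$, where $\|V\|_S^2=\frac1{2\pi}\int S|V|^2d\omega$. Let $\Lambda_n$ be the minimum of $\|\Pi\|_S^2$ over polynomials $\Pi$ of degree at most $n$ with $\Pi(0)=1$. By symmetry and convexity, the minimizer is real and even.

We use the asymptotics of Christoffel functions~\cite{MNT,Lubinsky}. If a weight $w$ is integrable, continuous and positive on $(-1,1)$, then the minimum of $\int|\Pi|^2w\,dx$ over the same polynomials is asymptotic to $\pi w(0)/n$. After rescaling,
\be
\Lambda_n\sim\frac{\Omega S(0)}{2n}.
\label{eq:Christoffel}
\ee
Put $N=\ln C/(2\ln\ln C)$, so that $N\ln N\sim\frac12\ln C$, and fix $0<\epsilon<1$.

\emph{Lower bound.} Take $n=\lceil(1+\epsilon)N\rceil$, and let $\Pi$ be the Taylor polynomial of $V$ of degree $n$ at the origin. Since $\int|v|\,dt\le\sqrt{\tau C}$, for $|\omega|\le\Omega$ we have
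\be
|V-\Pi|\le\frac{\sqrt{\tau C}}{\delta\lambda}\,\frac{(\Omega\tau/2)^{n+1}}{(n+1)!}=C^{-\epsilon/2+o(1)} .
\ee
This is negligible compared with $\Lambda_n^{1/2}$. Hence $\|V\|_S^2\ge[1-o(1)]\Lambda_n$, uniformly over admissible speeds.

\emph{Upper bound.} Take $n=\lfloor(1-\epsilon)N\rfloor$, let $\Pi$ attain $\Lambda_n$, and choose
\be
V(\omega)=\Pi(\omega)\left[\sinc\frac{\omega\tau}{2(n+1)}\right]^{n+1}.
\ee
The second factor is the transform of the convolution of $n+1$ centered uniform densities of width $\tau/(n+1)$. Multiplication by $\Pi$ takes at most $n$ derivatives of it. Thus $V$ corresponds to a real square-integrable speed supported on $[0,\tau]$, with integral $\delta\lambda$. Since $|V|\le|\Pi|$, we have $\|V\|_S^2\le\Lambda_n$.

It remains to check the budget. The spectrum is bounded below on $[-\Omega/2,\Omega/2]$, and $\Lambda_n\le\Lambda_0$. The $L^2$ norm of $\Pi$ on that interval is therefore bounded independently of $n$. Expanding in Legendre polynomials gives $|\Pi(\omega)|\le B_1^{n+1}(1+|\omega|)^n$ for all real $\omega$, with $B_1$ independent of $n$. Together with $|\sinc x|\le2/(1+|x|)$, this yields
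\be
|V(\omega)|\le\frac{[B_2(n+1)]^{n+1}}{1+|\omega|},\qquad
\|v\|^2\le e^{2n\ln n+O(n)}=C^{1-\epsilon+o(1)},
\ee
with $B_2$ also independent of $n$. The speed is admissible for large $C$.

Combining both bounds with Eq.~\eqref{eq:Christoffel} and letting $\epsilon\to0$, we obtain $W^*(C)\sim\delta\lambda^2\Omega S(0)/(4N)$, which is Eq.~\eqref{eq:band}.

\end{document}
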